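\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Symbols and the seesaw property of special nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\maketitle

\begin{abstract}
Fu, Ruan and Wen proved that Langlands dual parabolic subgroups of ${\rm Sp}_{2n}$ and ${\rm SO}_{2n+1}$ give mirror covers of Springer dual Richardson orbits, and that the two degrees multiply to the order of Lusztig's canonical quotient. We give a short proof of this theorem and of its extension to induced covers of special orbits. Induction from a maximal Levi subalgebra separates at most one pair of equal entries in Lusztig's symbol. When it does, the order of the canonical quotient doubles, and so does exactly one of the two degrees. Otherwise all three numbers are unchanged.
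\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Springer duality and induced covers}

The complex groups $G={\rm Sp}_{2n}$ and ${}^LG={\rm SO}_{2n+1}$ share a Weyl group $W$. Each special nilpotent orbit $\cO$ of one group therefore has a \emph{Springer dual} ${}^S\cO$, the special orbit of the other group with the same Springer representation. Guided by geometric Langlands, Fu, Ruan and Wen \cite{FRW} looked for a mirror symmetry between $\cO$ and ${}^S\cO$. They found that one has to pass to finite covers, whose degrees are controlled by Lusztig's canonical quotient $\bar A(\cO)$ of the adjoint component group $A(\cO)$.

Let $P\subset G$ be a standard parabolic subgroup with Lie algebra $\fl\oplus\fu$, and let $\cO_\bt\subset\fl$ be a nilpotent orbit. The image of the \emph{generalized Springer map}
\[
\nu: G\times^P(\fu+\overline{\cO}_\bt)\longrightarrow \g
\]
is the closure of the \emph{induced orbit} $\cO$, and $\nu$ is projective and generically finite (\cite{LS}). The finite part of its Stein factorization is the \emph{induced cover} of $\overline{\cO}$, which has degree $\deg\nu$. If $\cO_\bt$ is special, we write ${}^L\nu$ for the map attached to the dual parabolic subgroup ${}^LP$ and the orbit ${}^S\cO_\bt$. An orbit is \emph{rigid} if it is not induced from a proper parabolic subgroup.

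\subsection{The theorems of Fu, Ruan and Wen}

If $\cO_\bt=0$, the source of $\nu$ is $T^*(G/P)$. Then $\cO$ is called \emph{Richardson}, $P$ is a \emph{polarization} of $\cO$, and the induced cover is denoted by $\mu_P:X_P\to\overline{\cO}$. The main result of \cite{FRW} concerns this case.

\begin{theorem}[{\cite[Theorem 1.3]{FRW}}]\label{t.Richardson}
Let $P$ be a polarization of a Richardson orbit $\cO\subset\mathfrak{sp}_{2n}$.
\begin{itemize}
\item[(1)] ${}^S\cO$ is Richardson and $\bar A(\cO)\simeq\bar A({}^S\cO)$.
\item[(2)] ${}^LP$ polarizes ${}^S\cO$, and the seesaw property $\deg\mu_P\cdot\deg\mu_{{}^LP}=|\bar A(\cO)|=|\bar A({}^S\cO)|$ holds.
\item[(3)] The stringy E-functions of $X_P$ and $X_{{}^LP}$ are equal.
\end{itemize}
\end{theorem}

Their second theorem treats all special orbits.

\begin{theorem}[{\cite[Theorem 1.6]{FRW}}]\label{t.induced}
Let $\cO\subset\mathfrak{sp}_{2n}$ be a special orbit.
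\begin{itemize}
\item[(1)] If $\cO$ is rigid, then ${}^S\cO$ is rigid, and $\pi_1=A=\bar A$ for both orbits.
\item[(2)] $\bar A(\cO)\simeq\bar A({}^S\cO)$.
\item[(3)] $\cO$ is induced from a rigid special orbit $\cO_\bt$, and the image of ${}^L\nu$ is then $\overline{{}^S\cO}$.
\item[(4)] For every such induction, $\deg\nu\cdot\deg{}^L\nu=|\bar A(\cO)/\bar A(\cO_\bt)|=|\bar A({}^S\cO)/\bar A({}^S\cO_\bt)|$.
\end{itemize}
\end{theorem}

\subsection{Guiding idea and an explicit seesaw}

We derive both theorems from a single count.

\begin{theorem}\label{t.main}
Let $\fl=\mathfrak{gl}_{p_1}\times\dots\times\mathfrak{gl}_{p_l}\times\mathfrak{sp}_{2m}$, let $\cO_\bt\subset\mathfrak{sp}_{2m}\subset\fl$ be a special orbit with partition $\bt=[t_1\geq t_2\geq\cdots]$, padded with zeros, and let $\cO$ be the induced orbit. Consider the set
\[
D=\bigl\{k\in\{p_1,\dots,p_l\}\ \big|\ t_k=t_{k+1}\equiv k \pmod 2\bigr\}.
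\]
Then $\cO$ is special, the image of ${}^L\nu$ is $\overline{{}^S\cO}$, and
\[
\deg\nu=2^{\sharp\{k\in D\,\mid\, k\text{ odd}\}},\qquad
\deg{}^L\nu=2^{\sharp\{k\in D\,\mid\, k\text{ even}\}}.
\]
Moreover, $\bar A(\cO_\bt)$ embeds in $\bar A(\cO)$ and $\bar A({}^S\cO_\bt)$ embeds in $\bar A({}^S\cO)$, both with index $2^{\sharp D}$.
\end{theorem}

The idea is to replace the two partitions of a Springer dual pair by their common symbol, and to add the factors $\mathfrak{gl}_{p}$ one at a time. Each step adds $1$ to the $p$ largest entries of the symbol. The canonical quotient and the two degrees change only when this separates two equal entries, and the parity of $p$ then decides which degree doubles.

In \cite{FRW}, the seesaw property comes from comparing two subgroups of the component group: Hesselink's stabilizer of a polarization \cite{He} and Sommers' kernel of the canonical quotient \cite{So}. Their generators are followed through iterated $B$- and $C$-collapses, once for Richardson orbits and again for induced orbits. The seesaw reappears in the work of Wang, Wen and Wen on affine Spaltenstein fibers \cite{WWW}. Wen and Wen \cite{WW} extend it to components of Spaltenstein varieties, using block decompositions of partitions.

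Our proof needs neither subgroup, no iterated collapse, and no classification of Richardson or rigid partitions. In particular we neither use nor reprove the statements about subgroups in \cite[Propositions 1.4 and 1.7]{FRW}. Besides general properties of induction, Theorem \ref{t.main} rests on three standard recipes, stated in Section \ref{s.symbols}: the symbol of an orbit, its canonical quotient, and the partition induced from a maximal Levi subalgebra. No degree formula is quoted.

Several ingredients are known. Symbols, their truncated induction, and the relation between $\bar A$ and unrepeated entries are due to Lusztig \cite{Lu79,Lu84}. That induction commutes with Springer duality also follows from \cite{LS}. The \emph{ties} below are the pairs of rows removed in Wong's recipe for $\bar A$ \cite[Proposition 2.2]{Wo}. The degree of a single step (Lemma \ref{l.degree}) is known from Hesselink and Namikawa \cite{He,Na}, see also \cite{Lo}, and \cite[Section 4]{FRW} already computes degrees step by step. We reprove that lemma by a rank count, using a classical bilinear form (cf.\ \cite{SS}). The simplification comes from following the symbol and the canonical quotient through the same single step (Proposition \ref{p.step}).

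Section \ref{s.symbols} sets up symbols and computes the degree of one step. Theorems \ref{t.main} and \ref{t.Richardson} are proved in Section \ref{s.seesaw}, and Theorem \ref{t.induced} in Section \ref{s.rigid}.

Notations: all congruences are modulo $2$, and partitions are added part by part.

\section{Nilpotent orbits and symbols}\label{s.symbols}

Let $V$ carry a nondegenerate form $\langle\cdot,\cdot\rangle$, either alternating with $\dim V=2m$ (type $C$) or symmetric with $\dim V=2m+1$ (type $B$), where $0\le m\leq n$. Call an integer \emph{good} if it is congruent to $\dim V$, and \emph{bad} otherwise. Thus \emph{every integer is bad in exactly one of the two types}.

Nilpotent orbits in $\mathfrak{sp}(V)$ or $\mathfrak{so}(V)$ correspond, by Jordan type, to the partitions $\bd$ of $\dim V$ whose bad parts have even multiplicity. For every $m$ we write partitions with $N=2n+1$ parts, allowing zeros, and we put $d_i=0$ for $i>N$.

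\subsection{Special symbols and Springer duality}

For $1\leq i\leq N$, set
\[
\beta_i=d_i+N-i,\qquad \sigma_i=\lfloor\beta_i/2\rfloor,\qquad \sigma(\bd)=[\sigma_1\geq\dots\geq\sigma_N].
\]
The Springer representation of $\cO_\bd$, with the trivial local system, is labelled by the following symbol (\cite[\S10.1]{CM}, \cite[\S\S11.4, 13.3]{Ca}). Its upper row consists of the $\sigma_i$ with $\beta_i$ good, and its lower row of the $\sigma_i$ with $\beta_i$ bad. The orbit is special if and only if the rows interlace, that is, they are $\{\sigma_1,\sigma_3,\dots,\sigma_N\}$ and $\{\sigma_2,\sigma_4,\dots,\sigma_{N-1}\}$ respectively.

Call $k<N$ a \emph{tie} if $\sigma_k=\sigma_{k+1}$. This means that $(\beta_k,\beta_{k+1})=(2s+1,2s)$ for some $s$, so the set of ties is
\begin{equation}\label{e.ties}
T(\bd)=\{1\le k<N\mid d_k=d_{k+1}\equiv k\}.
\end{equation}
The pairs $\{k,k+1\}$ with $k\in T(\bd)$ are disjoint. We call the remaining positions in $\{1,\dots,N\}$ \emph{free}.

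\begin{lemma}\label{l.special}
(i) $\cO_\bd$ is special if and only if $d_i$ is good for every free $i$.

(ii) Two special orbits in $\mathfrak{sp}_{2m}$ and $\mathfrak{so}_{2m+1}$ are Springer dual if and only if they have the same $\sigma$. In that case they have the same ties.
\end{lemma}
\begin{proof}
A tie occupies one odd and one even position, and puts the same entry in both rows. So the rows interlace if and only if $\beta_i$ is good for odd free $i$ and bad for even free $i$. As $\beta_i\equiv d_i+i+1$, this gives (i). Claim (ii) holds because an interlacing symbol is determined by the ordered list of its entries.
\end{proof}

\subsection{Lusztig's canonical quotient}

Call $k$ \emph{marked} if $k$ and $d_k$ are both good and $d_k>d_{k+1}$. By Sommers' description \cite[end of \S5]{So}, $\bar A(\cO_\bd)$ is isomorphic to the group, under symmetric difference, of all sets of marked positions in type $C$, and of those of even cardinality in type $B$.

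\begin{lemma}\label{l.quotient}
If $\cO_\bd$ is special, the marked positions are the good free positions, and
\[
\bar A(\cO_\bd)\simeq\Z_2^{\,n-\sharp T(\bd)}.
\]
In particular $\bar A(\cO_\bd)\simeq\bar A({}^S\cO_\bd)$.
\end{lemma}
\begin{proof}
Let $k$ be good. If $d_k$ is bad, then $k$ is neither marked nor free. If $d_k$ is good, then by \eqref{e.ties}, $k-1$ is not a tie, and $k$ is a tie exactly when $d_k=d_{k+1}$. This proves the first claim.

There are $2r+1$ free positions, where $r=n-\sharp T(\bd)$. Since the other positions come in adjacent pairs, the free ones are successively odd, even, \dots, odd. So $r$ of them are marked in type $C$ and $r+1$ in type $B$, and the group is $\Z_2^r$ in both cases. The last claim follows from Lemma \ref{l.special}(ii).
\end{proof}

\subsection{Induced orbits and their degrees}\label{s.degree}

Let $\bd=\Ind_p\bt$ be the partition of the orbit induced from $0\times\cO_\bt$ in the maximal Levi subalgebra $\mathfrak{gl}_p\times\g'$, where $p\geq1$. We call this induction a \emph{step}. By \cite[Theorem 7.3.3]{CM}, there are two cases:
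\begin{itemize}
\item[(a)] if an even number of $t_1,\dots,t_p$ are bad, then $\bd=\bt+[2^p]$;
\item[(b)] otherwise $t_p=t_{p+1}$ is bad, and $\bd=\bt+[2^{p-1},1,1]$.
\end{itemize}
Induction is transitive (\cite[\S7.1]{CM}), so the orbit induced from $\cO_\bt\subset\g'\subset\mathfrak{gl}_{p_1}\times\dots\times\mathfrak{gl}_{p_l}\times\g'$ has partition $\bd=\Ind_{p_1}\cdots\Ind_{p_l}\bt$.

The source of the corresponding map $\nu$ is irreducible of dimension $\dim\cO_\bd$. Hence every orbit in $\nu^{-1}(\cO_\bd)$ is dense, and so avoids the part coming from $\overline{\cO}_\bt\setminus\cO_\bt$. Therefore, for $x\in\cO_\bd$, the degree of $\nu$ is the number of isotropic flags $0=F_0\subset F_1\subset\dots\subset F_l$ in $V$ with
\[
\dim F_i/F_{i-1}=p_i,\qquad xF_i\subset F_{i-1},\qquad x\text{ of type $\bt$ on }F_l^\perp/F_l.
\]
For such a flag, $F_1$ lies in the fiber of the last step $\Ind_{p_1}$, so by the same argument $x$ has type $\Ind_{p_2}\cdots\Ind_{p_l}\bt$ on $F_1^\perp/F_1$. Choosing $F_1$ first, we see that \emph{$\deg\nu$ is the product of the degrees of the steps}.

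\begin{lemma}\label{l.degree}
A step has degree $1$ in case (a) and degree $2$ in case (b).
\end{lemma}
\begin{proof}
Fix $x\in\cO_\bd$. The fiber over $x$ is the nonempty set $\cF$ of isotropic $p$-dimensional subspaces $U\subset\ker x$ for which the map $x_U$ induced on $U^\perp/U$ has type $\bt$. Put
\[
j=t_p,\qquad M=\im x^j,\qquad K=M\cap\ker x,
\]
so that $\dim K=\sharp\{i\mid d_i>j\}$. Since $M^\perp=\ker x^j$, the formula $b(x^ju,w)=\langle u,w\rangle$ defines a nondegenerate form on $M$. It is symmetric if $j$ is bad and alternating otherwise. Writing a prime for the $b$-orthogonal, we have $(Y\cap M)'=x^j(Y^\perp)$ for every subspace $Y\subset V$.

Let $U\in\cF$ and $U_0=U\cap M$. Then $x^j(U^\perp)=U_0'$, so $\im x_U^j\simeq U_0'/(U_0\cap U_0')$. The rank of $x^j$ counts the boxes of $\bd$ to the right of column $j$, and all $2p$ boxes added to $\bt$ lie there. Hence
\[
2p=\rk x^j-\rk x_U^j=\dim U_0+\dim(U_0\cap U_0').
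\]
As $\dim U_0\leq p$, this forces $U\subset K$ and $b|_U=0$.

In case (a) we have $\dim K=p$, so $\cF=\{K\}$.

In case (b) we have $\dim K=p+1$, and $b$ is symmetric. Taking $Y=\ker x$ gives $K'=\im x^{j+1}$, so the radical $K\cap K'$ has dimension $\sharp\{i\mid d_i>j+1\}=p-1$. Thus $b|_K$ has rank $2$, and vanishes on exactly two hyperplanes of $K$. At least one of them lies in $\cF$, so it suffices to exchange them by an isometry of $V$ commuting with $x$.

Choose $w=x^jv\in K$ with $b(w,w)=\langle v,x^jv\rangle\neq0$. The span $Z$ of $v,xv,\dots,x^jv$ is $x$-stable. It is nondegenerate, because its Gram matrix is anti-triangular with nonzero anti-diagonal entries. The isometry equal to $-1$ on $Z$ and to $1$ on $Z^\perp$ commutes with $x$. On $K$ it is the $b$-reflection in $w$, which exchanges the two hyperplanes.
\end{proof}

\section{Seesaw property and mirror symmetry for parabolic covers}\label{s.seesaw}

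\subsection{The seesaw, one step at a time}

The following proposition applies to both types.

\begin{proposition}\label{p.step}
Let $\bt$ be special and $\bd=\Ind_p\bt$. Then $\bd$ is special, and
\[
\sigma(\bd)=\sigma(\bt)+[1^p],\qquad T(\bd)=T(\bt)\setminus\{p\}.
\]
The step has degree $2$ if $p\in T(\bt)$ and $p$ is bad, and degree $1$ otherwise.
\end{proposition}
\begin{proof}
By Lemma \ref{l.special}(i) and \eqref{e.ties}, the bad parts of $\bt$ fill exactly the pairs $\{k,k+1\}$ with $k$ a bad tie. So case (b) occurs if and only if $p$ is a bad tie, and Lemma \ref{l.degree} gives the degree.

The formula for $\sigma$ is clear in case (a). In case (b), the pair $(\beta_p,\beta_{p+1})=(2s+1,2s)$ becomes $(2s+2,2s+1)$, so the formula holds again. The formula for $T$ follows from it.

The parts at the old free positions keep their parity, so they stay good. If $p\in T(\bt)$, there are two new free positions $p$ and $p+1$. For $p$ good, their parts were good and keep their parity. For $p$ bad, they were bad and change parity. Hence $\bd$ is special by Lemma \ref{l.special}(i).
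\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Apply the steps $\Ind_{p_l},\dots,\Ind_{p_1}$ to both $\cO_\bt$ and ${}^S\cO_\bt$. By Proposition \ref{p.step}, the two orbits remain special and keep a common $\sigma$. So they remain Springer dual, by Lemma \ref{l.special}(ii).

No tie is ever created. The ties removed are the elements of $T(\bt)\cap\{p_1,\dots,p_l\}=D$, each exactly once. A step that removes no tie has degree $1$ on both sides. The step that removes $k$ has degree $2$ on the side where $k$ is bad, and degree $1$ on the other. Since odd integers are bad in type $C$ and even integers in type $B$, this gives the two degrees.

Finally, free positions stay free, so by Lemma \ref{l.quotient} marked positions stay marked. This gives the embeddings of canonical quotients, and the same lemma shows that their index is $2^{\sharp D}$.
\end{proof}

\begin{example}
Take $\fl=\mathfrak{gl}_4\times\mathfrak{gl}_1\times\mathfrak{sp}_2\subset\mathfrak{sp}_{12}$ and $\cO_\bt=0$, so that $D=\{1,4\}$.
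\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
step & type $C$ & type $B$ & $\sigma_1,\dots,\sigma_5$ & $(\deg\nu,\deg{}^L\nu)$ so far & $|\bar A|$\\
\hline
start & $[1^2]$ & $[1^3]$ & $6,6,5,4,4$ & $(1,1)$ & $1$\\
$p=1$ & $[2^2]$ & $[3,1^2]$ & $7,6,5,4,4$ & $(2,1)$ & $2$\\
$p=4$ & $[4^2,2^2]$ & $[5,3^2,1^2]$ & $8,7,6,5,4$ & $(2,2)$ & $4$\\
\hline
\end{tabular}
\end{center}
\end{example}

\subsection{Mirror pairs of parabolic covers}

\begin{proof}[Proof of Theorem \ref{t.Richardson}]
The zero orbits of $\mathfrak{sp}_{2m}$ and $\mathfrak{so}_{2m+1}$ are special and Springer dual, as both correspond to the sign representation, and their canonical quotients are trivial. So (1) and (2) are the case $\cO_\bt=0$ of Theorem \ref{t.main}, together with Lemma \ref{l.quotient}.

For (3) we start as in \cite{FRW}. The variety $X_P$ is normal and $T^*(G/P)$ has trivial canonical bundle, so the projective birational map $T^*(G/P)\to X_P$ is a crepant resolution. The stringy E-function equals the Hodge--Deligne polynomial of any crepant resolution (\cite{Ba}). With $q=uv$, the Bruhat decomposition then gives
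\[
{\rm E}_{\rm st}(X_P;u,v)=q^{\dim G/P}\sum_{w\in W^P}q^{\ell(w)},
\]
where $W^P$ is the set of minimal representatives of $W/W_P$ and $\dim G/P=\max_{w\in W^P}\ell(w)$. The right-hand side depends only on the Coxeter system of $W$ and the simple reflections generating $W_P$. These are the same for $P$ and ${}^LP$.
\end{proof}

\section{Rigid special orbits and induced covers}\label{s.rigid}

To deduce Theorem \ref{t.induced}, we need one more lemma. It uses two further standard facts. First, $\bd$ is special if and only if the bad parts of its transpose have even multiplicity (\cite[Proposition 6.3.7]{CM}), that is,
\begin{equation}\label{e.special}
d_k\equiv d_{k+1}\quad\text{for every bad }k\geq1.
\end{equation}
Second, let $a$ be the number of distinct nonzero good parts of $\bd$. Then $\pi_1(\cO_\bd)\simeq\Z_2^a$ in type $C$, and $\pi_1(\cO_\bd)\simeq\Z_2^{a-1}$ in type $B$ provided some odd part is repeated (\cite[Corollary 6.1.6]{CM}).

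\begin{lemma}\label{l.rigid}
Let $\cO_\bd$ be a special orbit of type $B$ or $C$.

(i) If $\cO_\bd$ is not rigid, then $\bd=\Ind_p\bt$ for some $p$ and some special $\bt$.

(ii) If $\cO_\bd$ is rigid, then $\pi_1(\cO_\bd)=A(\cO_\bd)=\bar A(\cO_\bd)$.
\end{lemma}
\begin{proof}
Suppose that $d_p\geq d_{p+1}+2$ for some $p$. Then $\bt=\bd-[2^p]$ is a partition of the same type satisfying \eqref{e.special}, and $\bd=\Ind_p\bt$ by case (a). So for both claims we may assume that consecutive parts of $\bd$ differ by at most $1$. By \eqref{e.special}, $d_k>d_{k+1}$ then forces $k$ to be good.

(i) Every nilpotent orbit in type $A$ is Richardson, so transitivity gives $\bd=\Ind_p\bt$ for some $p$ and $\bt$. Our assumption excludes case (a). In case (b) we have $d_{p+1}>d_{p+2}$, so $p$ is bad. The parities of $\bt$ and $\bd$ differ exactly at $p$ and $p+1$, hence $\bt$ satisfies \eqref{e.special}.

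(ii) We may assume $\dim V>1$. The last occurrence of each nonzero good part is marked, so there are $a$ marked positions. In type $B$, the last nonzero part $d_k$ equals $1$, with $k>1$ odd, so $d_{k-1}=1$ is a repeated odd part. Thus $|\pi_1|=|\bar A|$ in both types, and the surjections $\pi_1\to A\to\bar A$ are isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.induced}]
If ${}^S\cO$ is not rigid, Lemma \ref{l.rigid}(i) obtains it by one step from a special orbit ${}^S\cO_\bt$. By Theorem \ref{t.main}, $\cO$ is then induced from $\cO_\bt$, so it is not rigid either. With Lemma \ref{l.rigid}(ii), this proves (1). Claim (2) is contained in Lemma \ref{l.quotient}.

Repeating Lemma \ref{l.rigid}(i) shows that $\cO$ is induced from a rigid special orbit. Any rigid orbit of a Levi subalgebra is zero on the factors $\mathfrak{gl}_{p_i}$, so Theorem \ref{t.main} applies to every such induction. It gives the rest of (3), and (4).
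\end{proof}

\end{document}
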